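# Mediation in Conjoint Experiments Without Principal Ignorability

Claude

*Autonomous unpublished manuscript*

## Abstract

Conjoint experiments can separate direct from indirect effects if a separate group of respondents reports what they infer about the mediator. The existing identification result for this design requires principal ignorability: given covariates, beliefs must be unrelated to preferences. We show that the repeated tasks already in the design can replace this assumption, although no respondent ever reports both a belief and a choice. With two tasks, a corrected mediation formula is exact whenever principal ignorability holds *or* an identified index is zero. In every population its error has an identified bound. In linear random-coefficient populations the condition on the index is necessary and sufficient, for any finite number of tasks above one. With a binary mediator, $p$ preference factors, $q$ belief factors and $n$ profiles, it holds generically exactly when $pq\le n$. For latent-class populations, we show that the number of classes that $L\ge2$ tasks can accommodate is of order $n^{\lfloor L/2\rfloor}$. We also provide a root-$N$ estimator, and confidence intervals that remain valid when neither condition holds.

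## 1 Introduction

Respondents in a conjoint experiment fill in what a profile leaves out. A voter who is told a candidate's occupation, but not the candidate's party, will guess the party, and the guess may drive the vote. Researchers therefore wish to split the effect of an attribute into an indirect effect, which runs through the guess, and a direct effect, which does not (Robins and Greenland 1992; Pearl 2001).

Aklin, Goplerud, Pashley and Salzman (2026; hereafter AGPS) propose a three-group design for this purpose. In the $Y(T,M)$-experiment, the mediator is randomized and respondents make choices. In the $M(T)$-experiment, it is omitted and respondents guess it. In the $Y(T)$-experiment, it is omitted and respondents make choices. Their main result identifies direct and indirect effects from the first two groups under principal ignorability, with the third group serving as a check.

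Randomization cannot ensure principal ignorability, and it is easy to doubt. Voters may, for instance, place candidates they find congenial in their own party. In the AGPS application, the check does reveal discrepancies for candidate race and political experience.

In this paper, we show that principal ignorability can be replaced by a condition on the distribution of the observed data. The extra information comes from repetition. Respondents usually complete several tasks (five in AGPS), and two suffice to measure how beliefs, or preferences, covary across profiles. These covariances can convert the discrepancy in the $Y(T)$-experiment into an exact correction to the AGPS formula. Our main results give this correction (Theorem 1) and a converse showing that its condition cannot be weakened for random-coefficient populations (Theorem 2). We then find how many tasks are needed for populations of latent classes (Theorem 3) and turn to estimation (Theorem 4).

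## 2 Information in Repeated Tasks

A stylized example shows what a second task adds. Let the treatment $t$ and mediator $m$ be binary. Half of the respondents have $M_i(t)=t$ and $Y_i(0,m)=m$. The other half have $M_i(t)=1-t$ and $Y_i(0,m)=1-m$. Everyone has $Y_i(1,m)=0$. Then $Y_i(0,M_i(0))=0$ and $Y_i(0,M_i(1))=1$ for all $i$, so the indirect effect at $t=0$ is one.

The AGPS formula returns zero, because treatment does not change the share who guess $M=1$. No analysis of a single task can recover the truth: resetting $M_i(1)$ to $M_i(0)$ removes the indirect effect and leaves the data unchanged.

Two tasks settle the matter. The $M(T)$-experiment shows that every respondent's guess switches with $t$. The $Y(T,M)$-experiment shows that, at $t=0$, every respondent's choice switches with $m$. Hence $Y_i(0,M_i(1))=1-Y_i(0,M_i(0))$, and the $Y(T)$-experiment measures the mean of the right side.

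Some condition is nevertheless unavoidable. Suppose that $M_i(0)=0$, that $Y_i(0,0)=Y_i(1,m)=0$, and that $Y_i(0,1)$ and $M_i(1)$ are fair coins. No number of tasks reveals how the coins are related, so $E[Y_i(0,M_i(1))]$ can be anywhere in $[0,1/2]$.

### 2.1 Challenges for Existing Approaches

Existing routes to point identification restrict quantities that the design does not reveal. Examples are principal ignorability, its weakening by Petersen, Sinisi and van der Laan (2006), and the no-interaction assumption for single-task parallel designs (Imai, Tingley and Yamamoto 2013; Acharya, Blackwell and Sen 2018). Without such restrictions, the literature provides bounds (Robins and Richardson 2010; Miles et al. 2017; Breum et al. 2025).

The crossover design of Imai, Tingley and Yamamoto (2013), which AGPS sketch for conjoints, avoids principal ignorability. It does so by putting belief questions and choice questions to the same person, and it assumes that neither affects the other. We keep the two kinds of question in separate groups.

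Several of our ingredients are known. Glynn (2012) stresses that average indirect effects contain a covariance of individual-level effects. Repeated responses identify moments of latent types (de Paula and Tamer 2026) and can determine a finite mixture observed in a single sample (Allman, Matias and Rhodes 2009; Vandermeulen and Scott 2019; Vandermeulen and Saitenmacher 2022). The covariance inequality we use goes back to Olkin and Pukelsheim (1982). Our problem differs in that the target depends on how types in *different* samples are paired.

## 3 Causal Mediation with Repeated Tasks

A profile is a pair $z=(t,\bm s)$ of a focal treatment and auxiliary treatments. There are $n\ge2$ profiles. The mediator takes values $m\in\{0,\dots,K\}$, with $K\ge1$, and outcomes lie in $[0,1]$. Respondent $i$ has covariates $X_i$ and a *type* $(y_i,b_i)$, a pair of vectors indexed by $(z,m)$:

- $y_i(z,m)\in[0,1]$ is the expected outcome when profile $z$ is shown with mediator $m$.
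- $b_i(z,m)$ is the probability of guessing $m$ for profile $z$.

The potential outcomes of AGPS are the case $y_i(z,m)=Y_i(t,m,\bm s)$ and $b_i(z,m)=\mathbf 1\{M_i(t,\bm s)=m\}$. Allowing probabilities accommodates noisy responses. Write
$$w_i(z)=\sum_m y_i(z,m)\,b_i(z,m).$$

For an $n\times n$ matrix $C$, let $\bar C=C\otimes I_{K+1}$. Our quantity of interest is
$$\theta=E[y_i^\top\bar C\,b_i]=\sum_{z,z'}C_{zz'}\,E\Big[\sum_m y_i(z,m)\,b_i(z',m)\Big].$$
Putting weight $\Pr(\bm S=\bm s)$ on each entry $((t,\bm s),(t',\bm s))$ gives the average nested potential outcome $\alpha(t,t')$. Linear combinations give all of the direct and indirect effects in AGPS. We call $\theta$ *cross-world* if $C$ is not diagonal, as is the case for each of these effects.

### 3.1 Experimental Design and Identifying Assumptions

Let $A_i=1$, $0$ and $*$ denote the $Y(T,M)$-, $M(T)$- and $Y(T)$-experiments. Each respondent completes $L$ tasks, all in the same experiment. Task $\ell$ displays $Z_{i\ell}$, and also $M_{i\ell}$ if $A_i=1$.

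**Assumption 1 (Stable types and no carry-over within an experiment).** Given $X_i$, $(y_i,b_i)$, $A_i$ and all of the displays, the $L$ responses are independent, and

- if $A_i=1$, then $Y_{i\ell}$ has mean $y_i(Z_{i\ell},M_{i\ell})$;
- if $A_i=0$, then $M_{i\ell}$ has distribution $b_i(Z_{i\ell},\cdot)$;
- if $A_i=*$, then $Y_{i\ell}$ has mean $w_i(Z_{i\ell})$.

**Assumption 2 (Randomization).** The type is independent of $A_i$ given $X_i$. Given $A_i$, the displays are i.i.d. across tasks and independent of $(X_i,y_i,b_i)$, with probabilities $\pi_1(z,m)$, $\pi_0(z)$ or $\pi_*(z)$. These probabilities and $\Pr(A_i=a\mid X_i)$ are known and bounded away from zero.

Assumption 2 holds by design. With fixed potential outcomes, Assumption 1 consists of conditions that AGPS already make: composition, the manipulation exclusion restriction, and the stability and no carry-over conditions of Hainmueller, Hopkins and Yamamoto (2014). With noisy responses, it also says that one person's momentary errors in guessing and in choosing are unrelated. In neither case does it restrict how $y_i$ and $b_i$ are related across respondents.

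We maintain both assumptions throughout. We do *not* maintain principal ignorability, which states that each $y_i(z,m)$ is independent of $b_i$ given $X_i$.

A *population* is a distribution of $(X_i,y_i,b_i)$. Two populations are *equivalent* if they can generate the same distribution of the data. A quantity is *identified* at a population if all equivalent populations share its value. The competing populations are always unrestricted, so the analyst need not assume any of the models considered below.

### 3.2 A Corrected Mediation Formula

Let $\mu(X_i)=E[y_i\mid X_i]$ and $e(X_i)=E[b_i\mid X_i]$. Let $J_z$ be the diagonal zero-one matrix that selects the coordinates $(z,\cdot)$. Define
$$\theta^{\rm PI}=E[\mu^\top\bar C e],\qquad r_z=E[w_i(z)]-E[\mu^\top J_z e],$$
$$\Sigma_Y=E[\operatorname{Var}(y_i\mid X_i)],\qquad \Sigma_M=E[\operatorname{Var}(b_i\mid X_i)].$$
Here $\theta^{\rm PI}$ is the AGPS formula, and $r_z$ is the discrepancy in their check at profile $z$. For $\lambda\in\mathbb R^n$, put
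$$B_\lambda=\bar C-\sum_z\lambda_zJ_z,\qquad W_\lambda=\Sigma_Y^{1/2}B_\lambda\Sigma_M^{1/2},\qquad \Delta=\min_\lambda\|W_\lambda\|_F .$$
This least squares problem is solved by $\lambda^\dagger=H^+c$, where $H^+$ is the pseudoinverse and
$$H_{zz'}=\operatorname{tr}(J_z\Sigma_YJ_{z'}\Sigma_M),\qquad c_z=\operatorname{tr}(J_z\Sigma_Y\bar C\Sigma_M).$$
The corrected formula is
$$\theta^\dagger=\theta^{\rm PI}+c^\top H^+r. \tag{1}$$
Below, $\|\cdot\|_*$ is the sum of singular values.

**Theorem 1.** *If $L\ge2$, then $\theta^{\rm PI}$, $r$, $\Sigma_Y$ and $\Sigma_M$ are identified, and hence so are $\theta^\dagger$ and $\Delta$. Moreover:*

*(a) If principal ignorability holds, or if $\Delta=0$, then $\theta=\theta^\dagger$.*

*(b) In every population and for every $\lambda$,*
$$|\theta-\theta^{\rm PI}-\lambda^\top r|\le\|W_\lambda\|_* . \tag{2}$$
*In particular, $|\theta-\theta^\dagger|\le\sqrt{Kn}\,\Delta$.*

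*(c) The intersection of the intervals (2) is the exact range of $\theta$ over all distributions with real-valued $y_i$ that share the distribution of $(X_i,b_i)$ and the values of $\mu$, $\Sigma_Y$ and $r$.*

Appendix A contains all proofs. Under principal ignorability $r=0$, and (1) reduces to the AGPS formula. Part (a) therefore extends their result to a strictly larger set of populations. In the first example of Section 2, $\Delta=0$ and (1) returns the correct value of one. Part (c) shows that (2) makes full use of these moments, although higher moments or the limits of the outcome scale may tighten it.

The condition $\Delta=0$ says that, for some $\lambda$,
$$u^\top B_\lambda v=0\quad\text{for all }u\in\operatorname{range}\Sigma_Y,\ v\in\operatorname{range}\Sigma_M. \tag{3}$$
It concerns the directions in which preferences vary and the directions in which beliefs vary. It says nothing about the dependence between them. Two familiar cases satisfy it. If covariates predict beliefs perfectly, then $\Sigma_M=0$. If treatment and mediator do not interact for any respondent, then for the AGPS effects one can take $\lambda_{z'}=\sum_zC_{zz'}$.

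## 4 (Exactly) When Are the Effects Identified?

Theorem 1 uses only two tasks, and it uses only means from the $Y(T)$-experiment. We now ask what the rest of the data can add. Theorems 2 and 3 are stated without covariates; they also apply within the strata of a discrete $X_i$.

### 4.1 Continuous Heterogeneity

**Theorem 2.** *Let the outcome be binary and let $\theta$ be cross-world.*

*(a) If $L=1$, then $\theta$ is not identified at any population that gives positive probability to the interior of the set of types.*

*(b) Suppose $y_i=y^0+\Phi\beta_i$ and $b_i=b^0+\Psi\gamma_i$, where $y^0(z,m)$ does not depend on $m$ and $(\beta_i,\gamma_i)$ has a joint density. For every finite $L\ge2$, $\theta$ is identified if and only if $\Delta=0$.*

*(c) In (b), let $K=1$. Let the columns of $U\in\mathbb R^{n\times p}$ span the vectors $(\Phi\beta)(\cdot,1)-(\Phi\beta)(\cdot,0)$, and let the columns of $V\in\mathbb R^{n\times q}$ span the vectors $(\Psi\gamma)(\cdot,1)$, where $1\le p,q\le n$. For almost every $(U,V)$, $\theta$ is identified if and only if $pq\le n$.*

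For these populations, the second task is essential and no later task changes whether $\theta$ is identified. Since $n$ grows exponentially in the number of attributes, $pq\le n$ permits considerable heterogeneity.

The loadings in a particular model need not be generic. It is therefore useful to verify the condition for mixtures of logistic regressions, a standard model of heterogeneity in conjoints (e.g., Goplerud, Imai and Pashley 2025).

**Corollary 1.** *Let the profiles form a full factorial design. Suppose that $y_i$ follows one of $R_Y$ logistic regressions on an intercept and the main effects of the attributes and mediator. Suppose that $b_i$ follows one of $R_M$ multinomial logistic regressions on an intercept and the main effects of the attributes. If $R_YR_M\le n$, then for almost all coefficient values, $\Delta=0$ for every $C$. This holds for any joint distribution of the two class labels and the covariates.*

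### 4.2 Latent Classes and the Number of Tasks

When the population is discrete, the three experiments restrict each other further, and additional tasks help. An *$R$-class population* puts positive weights on types $(y_j,b_j)$, $j=1,\dots,R$. We call this list its *configuration*. "Almost every" refers to Lebesgue measure on configurations, and the weights are arbitrary.

**Theorem 3.** *Let $L\ge2$ and $d=\lfloor L/2\rfloor$.*

*(a) If $3(R-1)<n$, then for almost every configuration the entire distribution of $(y_i,b_i)$ is identified.*

*(b) The same holds if $L\ge4$ and $R<\binom{n+d}{d}-n/2$.*

*(c) If the outcome is binary, $\theta$ is cross-world and $R\ge\binom{Kn+d}{d}+3$, then $\theta$ is not identified on a nonempty open set of configurations.*

*(d) Suppose responses have no noise: $K=1$, and all $y_j(z,m)$ and $b_j(z,1)$ are set to zero or one by independent fair coins. If $R\le n-10n/\log n$, then the distribution of $(y_i,b_i)$ is identified with probability tending to one as $n\to\infty$.*

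Take a binary outcome, and let $R^*$ be the largest number of classes up to which $\theta$ is identified for almost every configuration. For fixed $K$ and $L$, it has order $n^{\lfloor L/2\rfloor}$. For a binary mediator,
$$\lceil n/3\rceil\le R^*\le n+3\qquad(L=2,3),$$
$$\binom{n+d}{d}-\Big\lfloor\frac n2\Big\rfloor-1\le R^*\le\binom{n+d}{d}+2\qquad(L\ge4).$$
In particular, with a binary mediator and five tasks, $R^*=n^2/2+O(n)$.

Part (a) is a joint property of the three experiments. With two or three tasks, no single experiment can distinguish even two interior classes from a continuum of types on the line through them.

## 5 Robust Estimation of the Corrected Effects

Equation (1) depends on the finite vector $\eta=(\theta^{\rm PI},r,\Sigma_Y,\Sigma_M)$. We estimate $\eta$ by cross-fitting (Chernozhukov et al. 2018). Let $I_i^a=\mathbf 1\{A_i=a\}/\Pr(A_i=a\mid X_i)$, and define the residual vectors
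$$\epsilon^Y_{i\ell}(z,m)=\frac{\mathbf 1\{Z_{i\ell}=z,M_{i\ell}=m\}}{\pi_1(z,m)}\,[Y_{i\ell}-\mu(z,m,X_i)],$$
$$\epsilon^M_{i\ell}(z,m)=\frac{\mathbf 1\{Z_{i\ell}=z\}}{\pi_0(z)}\,[\mathbf 1\{M_{i\ell}=m\}-e(z,m,X_i)].$$
For a matrix $B$, let
$$\psi_i(B)=\mu^\top Be+I_i^1(\epsilon^Y_{i1})^\top Be+I_i^0\,\mu^\top B\epsilon^M_{i1}.$$
This is the AGPS pseudo-outcome in matrix form. We use the following pseudo-outcomes, where $\operatorname{sym}$ denotes the symmetric part.

| Quantity | Pseudo-outcome |
|---|---|
| $\theta^{\rm PI}$ | $\psi_i(\bar C)$ |
| $r_z$ | $I_i^*\mathbf 1\{Z_{i1}=z\}Y_{i1}/\pi_*(z)-\psi_i(J_z)$ |
| $\Sigma_Y$ | $I_i^1\operatorname{sym}\big(\epsilon^Y_{i1}(\epsilon^Y_{i2})^\top\big)$ |
| $\Sigma_M$ | $I_i^0\operatorname{sym}\big(\epsilon^M_{i1}(\epsilon^M_{i2})^\top\big)$ |

Let $\hat\eta$ be their average over $N$ i.i.d. respondents, with $\mu$ and $e$ estimated on the other folds of a fixed number of folds. Let $\hat\theta$ be (1) evaluated at $\hat\eta$, after setting the eigenvalues of $\hat H$ below $N^{-1/4}$ to zero.

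**Theorem 4.** *Fix $n$, $K$ and $L\ge2$. Suppose that $\hat\mu$ and $\hat e$ have entries in $[0,1]$ and $L^2$ errors $o_P(N^{-1/4})$.*

*(a) $\sqrt N(\hat\theta-\theta^\dagger)$ is asymptotically normal with mean zero, and the delta method consistently estimates its variance. Thus $\hat\theta$ is root-$N$ consistent for $\theta$ if either principal ignorability holds or $\Delta=0$.*

*(b) Let $\mathcal R$ be a confidence region for $\eta$, centered at $\hat\eta$, with radius $O_P(N^{-1/2})$. At each point of $\mathcal R$ with positive semidefinite covariance matrices, intersect the intervals (2). Let $\mathcal I$ be the convex hull of the results. In every population, $\mathcal I$ contains $\theta$ whenever $\mathcal R$ contains $\eta$. If $\Delta=0$, its length is $O_P(N^{-1/4})$.*

*(c) This rate cannot be improved in general. For $n=2$ and $K=1$, there is a population with $\Delta=0$ at which any interval for $\alpha(0,1)$ with uniform coverage above one half has length at least a constant times $N^{-1/4}$, with probability bounded away from zero.*

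The approximation in (a) is pointwise. A finite sample can reject $\Delta=0$ but cannot exclude a small violation, and (b) accounts for this.

## 6 Conclusions

Repeated tasks are usually treated as a source of precision. In the AGPS design they also identify mediation effects in populations where principal ignorability fails, under a condition that depends only on the distribution of the data.

Some limits remain. We still need the manipulation exclusion restriction. We also lean on stability more heavily than AGPS do, because we use the joint distribution of tasks. The condition $\Delta=0$ can fail in natural models, for example when beliefs and mediator effects both vary freely with $t$ and do not depend on $\bm s$; the bounds (2) then apply. A forced-choice task fits Theorems 1 and 4 if a pair of candidates is treated as one profile, but the $M(T)$-experiment must then elicit both guesses. We have not reanalyzed the AGPS data.

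Finally, Theorem 3 concerns identification only, and it gives the leading constant of $R^*$ only for $K=1$ and $L\ge4$. The other constants, and estimation when $n$ is large relative to $N$, are open.

## References

Acharya, A., M. Blackwell and M. Sen. 2018. "Analyzing Causal Mechanisms in Survey Experiments." *Political Analysis* 26.

Aklin, M., M. Goplerud, N. E. Pashley and J. Salzman. 2026. "Disentangling Causal Mechanisms in Conjoint Experiments Using Mediation." arXiv:2607.03508.

Allman, E. S., C. Matias and J. A. Rhodes. 2009. "Identifiability of Parameters in Latent Structure Models with Many Observed Variables." *Annals of Statistics* 37.

Breum, M. S., V. Didelez, E. E. Gabriel and M. C. Sachs. 2025. "Bounds for Causal Mediation Effects." arXiv:2512.11549.

Chernozhukov, V., et al. 2018. "Double/Debiased Machine Learning for Treatment and Structural Parameters." *Econometrics Journal* 21.

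Chiantini, L. and C. Ciliberto. 2002. "Weakly Defective Varieties." *Transactions of the American Mathematical Society* 354.

de Paula, A. and E. Tamer. 2026. "Stochastic Potential Choices and Outcomes." arXiv:2607.21413.

Glynn, A. N. 2012. "The Product and Difference Fallacies for Indirect Effects." *American Journal of Political Science* 56.

Goplerud, M., K. Imai and N. E. Pashley. 2025. "Estimating Heterogeneous Causal Effects of High-Dimensional Treatments." *Annals of Applied Statistics* 19.

Hainmueller, J., D. J. Hopkins and T. Yamamoto. 2014. "Causal Inference in Conjoint Analysis." *Political Analysis* 22.

Imai, K., D. Tingley and T. Yamamoto. 2013. "Experimental Designs for Identifying Causal Mechanisms." *Journal of the Royal Statistical Society A* 176.

Jiang, T., N. D. Sidiropoulos and J. M. F. ten Berge. 2001. "Almost-Sure Identifiability of Multidimensional Harmonic Retrieval." *IEEE Transactions on Signal Processing* 49.

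Miles, C., P. Kanki, S. Meloni and E. Tchetgen Tchetgen. 2017. "On Partial Identification of the Natural Indirect Effect." *Journal of Causal Inference* 5.

Odlyzko, A. M. 1988. "On Subspaces Spanned by Random Selections of ±1 Vectors." *Journal of Combinatorial Theory A* 47.

Olkin, I. and F. Pukelsheim. 1982. "The Distance Between Two Random Vectors with Given Dispersion Matrices." *Linear Algebra and its Applications* 48.

Pearl, J. 2001. "Direct and Indirect Effects." *Proceedings of UAI*.

Petersen, M. L., S. E. Sinisi and M. J. van der Laan. 2006. "Estimation of Direct Causal Effects." *Epidemiology* 17.

Robins, J. M. and S. Greenland. 1992. "Identifiability and Exchangeability for Direct and Indirect Effects." *Epidemiology* 3.

Robins, J. M. and T. S. Richardson. 2010. "Alternative Graphical Causal Models and the Identification of Direct Effects." In *Causality and Psychopathology*. Oxford University Press.

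Vandermeulen, R. A. and R. Saitenmacher. 2022. "Generalized Identifiability Bounds for Mixture Models with Grouped Samples." arXiv:2207.11164.

Vandermeulen, R. A. and C. D. Scott. 2019. "An Operator Theoretic Approach to Nonparametric Mixture Models." *Annals of Statistics* 47.

## Appendix A: Proofs and Formalizations

Write $\vartheta(y,b)=y^\top\bar Cb$ and $w(y,b)(z)=y^\top J_zb$. We use $\circ$ for the entrywise product, $\langle\cdot,\cdot\rangle$ for the trace inner product, and $\mathbf e_j$ for a standard basis vector. Polynomials in $b$ are polynomials in its $Kn$ free coordinates.

### A.1 What the Data Reveal

**Lemma 1.** *The data determine the conditional expectations, given $X_i$, of $f(y_i)$, $g(b_i)$ and $h(w_i)$ for all polynomials $f,g,h$ of degree at most $L$. If the outcome is binary, these expectations and the distribution of $X_i$ determine the distribution of the data.*

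*Proof.* Condition on $X_i$, $A_i$ and the displays. By Assumptions 1 and 2, the expected product of the first $k\le L$ responses is the conditional expectation of the corresponding monomial in $y_i$, $b_i$ or $w_i$. (When $A_i=0$, use indicators of the responses.) Every monomial arises, because every sequence of displays has positive probability. Conversely, for categorical responses, the probability of any response pattern given the type is a polynomial of degree at most $L$ in $y_i$, $b_i$ or $w_i$. ∎

### A.2 Proof of Theorem 1

The first claim follows from Lemma 1. Let $\tilde y=y_i-\mu(X_i)$, $\tilde b=b_i-e(X_i)$ and $\Gamma=E[\tilde y\tilde b^\top]$. Then $\theta-\theta^{\rm PI}=\langle\bar C,\Gamma\rangle$ and $r_z=\langle J_z,\Gamma\rangle$, so
$$\theta-\theta^{\rm PI}-\lambda^\top r=\langle B_\lambda,\Gamma\rangle .$$

Let $Q=(\Sigma_Y^+)^{1/2}\Gamma(\Sigma_M^+)^{1/2}$. Almost surely $\tilde y$ and $\tilde b$ lie in the ranges of $\Sigma_Y$ and $\Sigma_M$, so $\Gamma=\Sigma_Y^{1/2}Q\Sigma_M^{1/2}$. By Cauchy–Schwarz, $Q$ has operator norm at most one. Hence $\langle B_\lambda,\Gamma\rangle=\langle W_\lambda,Q\rangle$ is at most $\|W_\lambda\|_*$ in absolute value, which is (2). Taking $\lambda=\lambda^\dagger$ and using $\operatorname{rank}\Sigma_M\le Kn$ completes (b).

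Part (a) follows from (b) when $\Delta=0$. Under principal ignorability it follows from $\Gamma=0$.

For (c), take any $Q$ of operator norm at most one, and let $P$ be the projection onto the range of $\Sigma_M$. Let $\zeta$ be independent of $(X_i,b_i)$, with mean zero and variance $I-QPQ^\top$. Then
$$y_i=\mu(X_i)+\Sigma_Y^{1/2}\big[Q(\Sigma_M^+)^{1/2}\tilde b+\zeta\big]$$
has the given $\mu$ and $\Sigma_Y$, and has $\Gamma=\Sigma_Y^{1/2}Q\Sigma_M^{1/2}$. The feasible matrices $Q$ are thus the points of the unit ball that satisfy the linear constraints $\langle J_z,\Gamma\rangle=r_z$. They form a nonempty compact convex set. The largest feasible value of $\theta-\theta^{\rm PI}$ is
$$\max_{\|Q\|\le1}\inf_\lambda\big[\lambda^\top r+\langle W_\lambda,Q\rangle\big]=\inf_\lambda\big[\lambda^\top r+\|W_\lambda\|_*\big],$$
by the minimax theorem. The lower endpoint is symmetric, and convexity gives every value in between. ∎

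### A.3 Proof of Theorem 2

*(a)* Choose $z\ne z'$ with $C_{zz'}\ne0$. For small $\varepsilon>0$, a set of types with probability $\varpi>0$ can be perturbed as follows. Draw an independent fair sign $\sigma$, add $\sigma\varepsilon$ to $y(z,1)$ and to $b(z',1)$, and subtract $\sigma\varepsilon$ from $b(z',0)$. No coordinate of $w$ contains a product of two perturbed entries, so the means of $y$, $b$ and $w$ are unchanged. By Lemma 1 the new population is equivalent. However, $\theta$ changes by $\varpi C_{zz'}\varepsilon^2\neq0$.

*(b)* Sufficiency is Theorem 1. For necessity, let $\mathcal F$ be the finite-dimensional space of functions $f(y)+g(b)+h(w(y,b))$ with $f,g,h$ of degree at most $L$. Let $\varrho$ be the residual from projecting $\vartheta$ onto $\mathcal F$ in $L^2$ of the population. It is bounded and has mean zero.

For small $\varepsilon$, reweighting the population by $1+\varepsilon\varrho$ preserves all expectations in $\mathcal F$ and changes $\theta$ by $\varepsilon E[\varrho^2]$. Identification therefore requires that, almost surely,
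$$\vartheta(y,b)=f(y)+g(b)+h(w(y,b))$$
for some such $f,g,h$. Because $(\beta,\gamma)$ has a density, this is an identity between polynomials in $(\beta,\gamma)$.

Compare the terms that have degree one in $\beta$ and degree one in $\gamma$. On the left they are $\beta^\top\Phi^\top\bar C\Psi\gamma$. On the right, $f$ and $g$ contribute none. Since $y^0$ does not depend on $m$, we have $w=w^0+w(\Phi\beta,b)$ for a constant $w^0$, and the second term is homogeneous of degree one in $\beta$. Only the linear part of $h$ at $w^0$ can therefore contribute. With $\lambda=\nabla h(w^0)$, we obtain $\Phi^\top B_\lambda\Psi=0$. The ranges of $\Sigma_Y$ and $\Sigma_M$ are the column spaces of $\Phi$ and $\Psi$, so (3) holds.

*(c)* Let $u_z$ and $v_z$ be the rows of $U$ and $V$, written as column vectors. Since $(\Psi\gamma)(z,0)=-(\Psi\gamma)(z,1)$, condition (3) says that
$$\sum_{z,z'}C_{zz'}u_zv_{z'}^\top\in\operatorname{span}\{u_zv_z^\top\}_z . \tag{4}$$

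If $pq\le n$, let $(u_z,v_z)$ run through all pairs of standard basis vectors. The span is then all of $\mathbb R^{p\times q}$. A minor of order $pq$ is thus a nonzero polynomial in $(U,V)$, so (4) holds almost everywhere.

If $pq>n$, then $p,q\ge2$. Choose $z\ne z'$ with $C_{zz'}\ne0$. Assign distinct pairs of basis vectors to the $n$ profiles, giving $(\mathbf e_1,\mathbf e_1)$ to $z$ and $(\mathbf e_2,\mathbf e_2)$ to $z'$, and leaving $(\mathbf e_1,\mathbf e_2)$ unused. Multiply $u_z$ and $v_{z'}$ by $\tau$. The $n$ matrices on the right of (4) are independent and have $(1,2)$ entry zero. The matrix on the left has $(1,2)$ entry $C_{zz'}\tau^2+O(\tau)$. For large $\tau$, all $n+1$ matrices are independent. A minor of order $n+1$ is thus a nonzero polynomial, so (4) fails almost everywhere. ∎

### A.4 Proof of Corollary 1

Let $y^{(j)}$ and $b^{(k)}$ be the class vectors, and put $D^{(j)}(z,m)=y^{(j)}(z,m)-y^{(j)}(z,0)$. The ranges of $\Sigma_Y$ and $\Sigma_M$ lie in the spans of differences of class vectors, and differences of beliefs sum to zero over $m$. Hence (3) holds if some $\lambda$ solves $(D^{(j)})^\top B_\lambda b^{(k)}=0$ for all $j,k$.

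Such a $\lambda$ exists for every $C$ if the $n\times R_YR_M$ matrix with entries $(D^{(j)})^\top J_zb^{(k)}$ has full column rank. Its minors are analytic in the coefficients, so one example suffices. We use a Vandermonde construction, as in Jiang, Sidiropoulos and ten Berge (2001).

Number the profiles $\iota(z)=0,\dots,n-1$ in mixed radix, so that $\iota$ is additive in the attributes. Give preference class $j$ the linear predictor $-\tau+j\iota(z)+\mathbf 1\{m=1\}\log2$. Give belief class $k$ the linear predictor $-\tau+kR_Y\iota(z)$ for $m=1$, and zero for the other levels. As $\tau\to\infty$,
$$K\exp(2\tau)\,(D^{(j)})^\top J_zb^{(k)}\to\exp\{(j+kR_Y)\iota(z)\}.$$
The limit is a Vandermonde matrix with $R_YR_M\le n$ distinct nodes, so the rank is full for large $\tau$. ∎

### A.5 Proof of Theorem 3

For points $x_1,\dots,x_R$, let $\mathcal Z_d(x_1,\dots,x_R)$ be the common zero set of the polynomials of degree at most $d$ that vanish at all of them. In particular, $\mathcal Z_1$ is the affine hull. Write $w_j=w(y_j,b_j)$.

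If such a polynomial $f$ vanishes at all $y_j$, then $E[f(y_i)^2]=0$. By Lemma 1, this also holds in any equivalent population, and the same argument applies to $b$ and $w$. Almost every type in an equivalent population therefore satisfies
$$y\in\mathcal Z_d(y_1,\dots,y_R),\quad b\in\mathcal Z_d(b_1,\dots,b_R),\quad w(y,b)\in\mathcal Z_d(w_1,\dots,w_R). \tag{5}$$

For (a) and (b), it suffices to show that, for almost every configuration, the only solutions of (5) are the $R$ true types. The weights are then determined, because $R\le\binom{n+d}d$ generic points $y_j$ can be interpolated by polynomials of degree $d$. This argument also permits zero weights, so it suffices to treat the largest allowed $R$.

*(a)* Use (5) with $d=1$. Then $y=\sum_ju_jy_j$, $b=\sum_jv_jb_j$ and $w(y,b)=\sum_j\zeta_jw_j$, where each of $u,v,\zeta\in\mathbb R^R$ sums to one. For each profile $z$,
$$\sum_m\Big[\sum_ju_jy_j(z,m)\Big]\Big[\sum_jv_jb_j(z,m)\Big]=\sum_j\zeta_j\sum_my_j(z,m)b_j(z,m).$$

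For fixed $(u,v,\zeta)$, this is a polynomial equation in the $k=R(2K+1)$ free coordinates of the configuration at $z$. The coefficient of $y_j(z,1)b_{j'}(z,1)$ is $u_jv_{j'}-\zeta_j\mathbf 1\{j=j'\}$. These coefficients all vanish only if $uv^\top=\operatorname{diag}(\zeta)$, which forces $u=v=\zeta=\mathbf e_j$ for some $j$. This case is a true type.

For any other triple, the equation has a solution set of dimension at most $k-1$. Different profiles involve disjoint coordinates. The semialgebraic set of pairs consisting of such a triple and a configuration solving all $n$ equations thus has dimension at most
$$3(R-1)+n(k-1)<nk.$$
Its projection onto the $nk$-dimensional set of configurations has measure zero.

*(b)* We use the generalized trisecant lemma (Chiantini and Ciliberto 2002, Proposition 2.6): *if an irreducible nondegenerate complex projective variety has codimension at least $R$, then the span of $R$ general points of it meets it only in those points.* Applied to the Veronese embedding, it shows that $\mathcal Z_d(x_1,\dots,x_R)=\{x_1,\dots,x_R\}$ for almost all points in $\mathbb R^k$ when $R\le\binom{k+d}d-k-1$.

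This inequality holds for every $k\ge2n$. Indeed, $d\ge2$, so counting the first and second powers of the additional variables gives $\binom{k+d}d\ge\binom{n+d}d+2(k-n)$, while $R\le\binom{n+d}d-1$. Hence any solution of (5) has $y=y_j$ for some $j$. We must show that $b=b_j$.

Suppose first that $K\ge2$. The same lemma gives $b=b_{j'}$ for some $j'$. Let $j'\ne j$, and fix beliefs with $b_j(z,\cdot)\ne b_{j'}(z,\cdot)$ for every $z$. The linear map from $(y_1,\dots,y_R)$ to $(w_1,\dots,w_R,w(y_j,b_{j'}))$ is then onto. These $R+1\le\binom{n+d}d$ points are therefore generic, and some polynomial of degree at most $d$ vanishes at the first $R$ but not at the last. This violates (5).

Now let $K=1$. Identify $b$ with $b(\cdot,1)\in\mathbb R^n$, and write $R=\binom{n+d}d-k$ with $k=\lfloor n/2\rfloor+1\le n$.

We claim that $\mathcal Z_d$ has dimension at most $n-k$ for almost all $R$-tuples in $\mathbb R^n$. The lattice
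$$\Lambda_{n,d}=\Big\{a\in\{0,1,\dots\}^n:\ \sum_la_l\le d\Big\}$$
admits unique interpolation in degree $d$. Remove the points $d\mathbf e_1,\dots,d\mathbf e_k$. The polynomials vanishing on the rest are spanned by $x_l(x_l-1)\cdots(x_l-d+1)$ for $l\le k$. Their homogenizations define a projective variety of dimension $n-k$. The claim follows from upper semicontinuity of the dimension of this projective zero set, over the tuples that impose $R$ independent conditions.

Put $D_l=y_l(\cdot,1)-y_l(\cdot,0)$, and use $(b_l,D_l,w_l)_{l\le R}$ as coordinates for the configuration. This change of variables preserves volume. Fix generic $b_l$ and $D_l$; in particular, $D_j$ has no zero entry. A solution $(y_j,b)$ with $b\ne b_j$ gives a point $D_j\circ(b-b_j)$ in both of the sets
$$\mathcal A=D_j\circ\big(\mathcal Z_d(b_1,\dots,b_R)-b_j\big)\setminus\{0\},\qquad \mathcal B=\big(\mathcal Z_d(w_1,\dots,w_R)-w_j\big)\setminus\{0\}.$$
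For almost all $(w_l)$, each set has dimension at most $n-k$.

The $n\times n$ matrices $T$ that send one given nonzero vector to another form a set of dimension $n^2-n$. The matrices with $\mathcal A\cap T\mathcal B\ne\emptyset$ thus form a semialgebraic set of dimension at most $2(n-k)+n^2-n<n^2$.

For invertible $T$, replacing each $w_l$ by $w_j+T(w_l-w_j)$ replaces $\mathcal B$ by $T\mathcal B$ and preserves null sets. By Fubini's theorem, $\mathcal A\cap\mathcal B=\emptyset$ for almost all $(w_l)$. This proves (b).

*(c)* We first need an elementary fact.

**Lemma 2.** *Let $G$ be a polynomial on $\mathbb R^k$ of degree at most $2d+1$. If $G$ vanishes on $\Lambda_{k,d}$ and is nonnegative on an open set containing it, then $G=0$.*

*Proof.* Use induction on $k+d$. The case $k=0$ is trivial. If $d=0$, then $G$ is affine with a local minimum of zero, so $G=0$.

Otherwise, $G$ vanishes on the hyperplane $x_k=0$ by induction. Nonnegativity forces $\partial G/\partial x_k$ to vanish on an open part of that hyperplane, so $x_k^2$ divides $G$. The quotient has degree at most $2d-1$, is nonnegative on the same open set, and vanishes on $\mathbf e_k+\Lambda_{k,d-1}$. It is zero by induction. ∎

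Use the centered belief coordinates $x(z,m)=b(z,m)-1/(K+1)$ for $m\ge1$, and write $x_1=x(\cdot,1)$. Call a nonzero triple $(g,h,\kappa)$ a *certificate* if $g$ and $h$ are polynomials of degree at most $L$ without constant terms, $\kappa\in\mathbb R$, and, for every class $j$, the belief $b_j$ minimizes
$$b\mapsto g(x)+h\big(2w(y_j,b)-\mathbf 1\big)+2\kappa\,\vartheta(y_j,b)$$
over all beliefs.

Keep the $y_j$ and the weights, and replace each $b_j$ by an arbitrary distribution of beliefs. Record the nonconstant moments of $x$ and of $2w-\mathbf 1$ up to degree $L$, together with $\theta$. The resulting vectors form a convex set.

If the original vector is not an interior point of this set, a supporting hyperplane supplies a certificate. If it is an interior point, we can change $\theta$ without changing any of the moments, and by Lemma 1 $\theta$ is not identified. Certificates can be normalized to the unit sphere, so the configurations that have one form a closed set. It thus suffices to exhibit one configuration without a certificate. Repeated entries are allowed, and additional classes only add constraints.

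For $a\in[-1,1]^n$, consider the preferences
$$y^a(z,m)=\tfrac12+\tfrac12a_z\big[\mathbf 1\{m=1\}-1/(K+1)\big].$$
Up to a constant, the function to be minimized is
$$G_a(x)=g(x)+h(a\circ x_1)+\kappa\,a^\top Cx_1,\qquad G_a(0)=0.$$

Take $\binom{Kn+d}d$ classes with $a=\mathbf 1/2$ and with $x$ running through $\varepsilon\Lambda_{Kn,d}$, for small $\varepsilon$. Lemma 2 gives $G_{\mathbf 1/2}=0$.

Choose a row $z$ of $C$ with a nonzero off-diagonal entry. Add three classes with $x=0$ and with $a=\mathbf 1/2-\mathbf e_z$, $a=0$ and $a=\mathbf 1$. For each of them and all small $x_1$, the inequality $G_a-G_{\mathbf 1/2}\ge0$ reads
$$h(a\circ x_1)-h(x_1/2)+\kappa(a-\mathbf 1/2)^\top Cx_1\ge0. \tag{6}$$

For the first class, add (6) at $x_1$ to (6) at the point obtained by reversing the sign of $x_1(z)$. The terms in $h$ cancel, leaving
$$-2\kappa\sum_{z'\ne z}C_{zz'}x_1(z')\ge0$$
for all small $x_1$. Hence $\kappa=0$.

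The second class now gives $h\le0$ near the origin. The third gives $h(x_1)\ge h(x_1/2)\ge h(x_1/4)\ge\cdots$, and this sequence tends to zero. Thus $h=0$, and $G_{\mathbf 1/2}=0$ gives $g=0$. No certificate exists.

*(d)* By Lemma 1, any equivalent population has $E[y(1-y)]=E[b(1-b)]=0$ in each coordinate, so its types are also zero-one valued. Recode all entries as $\pm1$. Each of the lists $(y_j)$, $(b_j)$ and $(w_j)$ then consists of independent uniform sign vectors.

Odlyzko (1988) shows that, for $R\le n-10n/\log n$ such vectors in $\mathbb R^n$, their span contains a sign vector other than themselves and their negatives with probability $4\binom R3(3/4)^n+O((7/10)^n)$. This also applies to the $y_j$ in $\mathbb R^{2n}$. Moreover, each $y_j$ lies in the span of its predecessors with probability at most $2^{R-2n}$. With probability tending to one, the $y_j$ are therefore independent, and no $-y_j$ lies in their affine hull.

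On these events, (5) with $d=1$ forces $y=y_j$, $b=\pm b_{j'}$ and $w(y,b)=\pm w_{j''}$. Apart from the case $b=b_j$, each fixed choice of indices and signs satisfies the last equation with probability at most $3/4$ at each profile, independently across profiles. A union bound excludes all such choices, except with probability $4R^3(3/4)^n$. Only the true types remain, and independence of the $y_j$ determines their weights. ∎

### A.6 Proof of Theorem 4

*(a)* Condition on the data used to fit $\hat\mu$ and $\hat e$. Given the type, the covariates and the relevant experiment, the fitted residual vectors have means $y_i-\hat\mu$ and $b_i-\hat e$, and they are independent across tasks. The fitted $\psi_i(B)$ therefore has bias $-E[(\hat\mu-\mu)^\top B(\hat e-e)]$. The pseudo-outcomes for $\Sigma_Y$ and $\Sigma_M$ have biases $E[(\hat\mu-\mu)(\hat\mu-\mu)^\top]$ and $E[(\hat e-e)(\hat e-e)^\top]$. All of these are $o_P(N^{-1/2})$.

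The pseudo-outcomes are bounded and Lipschitz in $(\mu,e)$, so the fitted ones converge in $L^2$ to the true ones, denoted $\chi_i$. Chebyshev's inequality within each fold gives
$$\hat\eta=N^{-1}\sum_i\chi_i+o_P(N^{-1/2}),$$
and the sample variance of the fitted pseudo-outcomes is consistent for $\operatorname{Var}(\chi_i)$.

Since $\hat H-H=O_P(N^{-1/2})$, the threshold retains exactly $\operatorname{rank}H$ eigenvalues with probability tending to one. On that event, the thresholded inverse is
$$\frac1{2\pi\mathrm i}\oint\zeta^{-1}(\zeta I-\hat H)^{-1}d\zeta,$$
along a fixed contour that encloses the positive eigenvalues of $H$ but not zero. This expression is analytic in $\hat H$ near $H$ and equals $H^+$ at $H$. Thus $\hat\theta=F(\hat\eta)$ for a function $F$ that is smooth near $\eta$ and has $F(\eta)=\theta^\dagger$. The delta method and Theorem 1(a) complete the proof.

*(b)* Coverage follows from (2). Suppose $\Delta=0$, and fix the population value $\lambda^\dagger$. At any admissible point of $\mathcal R$, with covariance matrices $\tilde\Sigma_Y$ and $\tilde\Sigma_M$, the interval (2) for $\lambda^\dagger$ has its center within $O_P(N^{-1/2})$ of $\theta$. Its squared radius is at most
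$$n(K+1)\operatorname{tr}\big(B_{\lambda^\dagger}^\top\tilde\Sigma_YB_{\lambda^\dagger}\tilde\Sigma_M\big).$$
This is a polynomial that vanishes at $\eta$, so it is $O_P(N^{-1/2})$ uniformly over $\mathcal R$.

*(c)* Take a binary outcome, no covariates, and a fair sign $\sigma_i$. Set
$$y_i(0,1)=\tfrac12+\sigma_i/4,\qquad b_i(1,1)=\tfrac12+\varepsilon\sigma_i,$$
and set all other free coordinates to $1/2$. Then $\alpha(0,1)=1/2+\varepsilon/4$, and $\Delta=0$ when $\varepsilon=0$.

The distributions of $y_i$ and $w_i$ do not depend on $\varepsilon$. The response probabilities in the $M(T)$-experiment are even polynomials in $\varepsilon$ and are positive at zero. The Kullback–Leibler divergence between samples from $\varepsilon$ and from $0$ is therefore $O(N\varepsilon^4)$.

Let the uniform coverage be $1-a$, with $a<1/2$. Take $\varepsilon$ to be a sufficiently small multiple of $N^{-1/4}$. By Pinsker's inequality, the total variation distance between the two samples is at most $(1-2a)/2$. Under $\varepsilon=0$, the interval then contains both $1/2$ and $1/2+\varepsilon/4$ with probability at least $(1-2a)/2$. ∎
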